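\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\eps}{\varepsilon}\newcommand{\la}{\lessapprox}
\newcommand{\n}{\mathbf n}\newcommand{\nb}{\bar{\mathbf n}}\newcommand{\ba}{\mathbf a}
\newcommand{\mc}{\mathcal}

\begin{document}
\title[Moments of additive twists]{A second main term and explicit error terms for moments of additively twisted divisor and cusp form sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Fix a nonzero holomorphic cusp form $f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz)$ of weight $k$ for $\SL_2(\Z)$, and let $\lambda_d(n)=d(n)$ be the divisor function. For $\star\in\{d,f\}$ we study
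\[
S_\star(\alpha;X)=\sum_{n\le X}\lambda_\star(n)e(n\alpha),\qquad
I_\star(s;X)=\int_0^1|S_\star(\alpha;X)|^s\,d\alpha .
\]
The case $s=2$ is classical. For $f$ it is the Rankin--Selberg problem, where the error term $O(X^{3/5})$ was first improved by Huang \cite{H}. Jutila \cite{J} proved that $S_f\ll\sqrt X$ uniformly in $\alpha$. The sum $S_d$ has peaks near rationals of small height, and they force $I_d(s;X)\asymp X^{s-1}(\log X)^s$ for $s>2$; see \cite{P1}. For the size of $I_d(1;X)$ see Goldston and Pandey \cite{GP} and Parry \cite{Pa}.

The closest earlier result is due to Pandey \cite{P2}. He showed that
\begin{equation}\label{old}
I_\star(s;X)=C_s^\star X^{s/2}+O(X^{s/2-\eta_1s(2-s)})\qquad(0<s<2),
\end{equation}
and that the same formula holds for $f$ and $s\ge2$ with error $O(X^{s/2-\eta_2})$. There $\eta_1,\eta_2>0$ are unspecified, and $C_s^\star>0$ arises as the limit of a Cauchy sequence.

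We give explicit exponents, identify the constants, and find a second main term for the divisor function. For $s>1$ let
\[
\Lambda_s(\ell)=\int_\R\Big|\int_0^1(\ell+\log y+2\gamma)e(uy)\,dy\Big|^sdu .
\]
Put $P_s(X)=0$ for $s\le1$. For $1<s<2$ put
\[
P_s(X)=\lim_{Q\to\infty}\bigg(\sum_{q\le Q}\frac{\varphi(q)}{q^s}\Lambda_s\Big(\log\frac X{q^2}\Big)-\frac6{\pi^2}\int_0^Qt^{1-s}\Lambda_s\Big(\log\frac X{t^2}\Big)dt\bigg),
\]
and for $s>2$ use the same formula without the integral. Write
\[
\mc E_f(s;X)=I_f(s;X)-C_s^fX^{s/2},\qquad
\mc E_d(s;X)=I_d(s;X)-C_s^dX^{s/2}-X^{s-1}P_s(X).
\]
Let $\mu$ be the invariant probability measure on $\mc M=\SL_2(\Z)\backslash\SL_2(\R)$. Let $F_\star$ be the function on $\mc M$ given by the Bessel series \eqref{vor} below with $W=1_{[0,1]}$.

\begin{theorem}\label{main}
With $C_s^\star=\int_{\mc M}|F_\star|^sd\mu$, we have
\begin{align*}
\mc E_\star(s;X)&\ll X^{s/3+\eps}&&(0<s<2,\ \star\in\{d,f\}),\\
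\mc E_f(s;X)&\ll X^{s/2-1/3+\eps}&&(s\ge2).
\end{align*}
For $2<s<10/3$ there is a real constant $C_s^d$ such that
\[
\mc E_d(s;X)\ll X^{2(s-1)/3+\eps}+X^{s-5/3+\eps}.
\]
\end{theorem}

For example, $I_d(1;X)=C_1^d\sqrt X+O(X^{1/3+\eps})$. In the last part the error is $o(X^{s/2})$, so the asymptotic formula continues past $s=2$, with the two main terms exchanging roles. More is true on average. Write $\|A\|_X^2=X^{-1}\int_X^{2X}|A(Y)|^2dY$.

\begin{theorem}\label{ms}
We have
\begin{align*}
\|\mc E_f(s;\cdot)\|_X&\ll X^{s/4+\eps}+X^{(s-1)/2+\eps}&&(s>0),\\
\|\mc E_d(s;\cdot)\|_X&\ll X^{s/4+\eps}+X^{s/2-1/3+\eps}&&(0<s<2).
\end{align*}
\end{theorem}

In a range of $s$, these theorems determine the error in \eqref{old} asymptotically, so that no further improvement is possible.

\begin{corollary}\label{sharp}
For $3/2<s<2$,
\[
I_d(s;X)-C_s^dX^{s/2}\sim\frac{\zeta(s-1)}{\zeta(s)}\bigg(\int_\R\Big|\frac{\sin\pi u}{\pi u}\Big|^sdu\bigg)X^{s-1}(\log X)^s .
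\]
The constant is negative. For $4/3<s\le3/2$ the same holds as $X\to\infty$ outside a set of density zero.
\end{corollary}

The next result was obtained in \cite{P2} for the absolute value of $S_f$, without a description of the limit.

\begin{corollary}\label{law}
Let $\star\in\{d,f\}$ and let $\alpha$ be uniform on $[0,1]$. Then $X^{-1/2}S_\star(\alpha;X)$ converges in distribution on $\C$ to $F_\star$.
\end{corollary}

The bound one would most like is $\mc E_\star\ll X^{(s-1)/2+\eps}$, for $s\ge2$ if $\star=f$ and for $1\le s<2$ in both cases. We do not prove this. It contains the square-root bound in the Rankin--Selberg problem, and we reach it only in mean square, for $f$ and $s\ge2$. At $s=2$ itself our results give nothing new.

The theorems follow from one proposition. A \emph{test function of radius $R$} is a smooth $\phi:\C\to\R$, supported in $|z|\le R$, for which $\phi(0)$, $\nabla\phi(0)$ and all second derivatives are bounded by $1$. Put
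\[
M_\phi(X)=\int_0^1\phi\big(X^{-1/2}S_\star(\alpha;X)\big)d\alpha,\qquad
\Delta_\phi(X)=M_\phi(X)-\int_{\mc M}\phi(F_\star)\,d\mu .
\]

\begin{proposition}\label{prop}
Uniformly for $X\ge2$ and test functions $\phi$ of radius $R$,
\begin{align}
\Delta_\phi(X)&\ll X^{-1/3+\eps}+RX^{-1/2+\eps}&&(1\le R\le\sqrt X),\label{Pa}\\
\|\Delta_\phi\|_X&\ll R^{2/3}X^{-1/3+\eps}&&(X^{-1/4}\le R\le1),\label{Pb}\\
\|\Delta_\phi\|_X&\ll X^{-1/2+\eps}&&(\star=f,\ R\ll1).\label{Pc}
\end{align}
\end{proposition}

Here is the idea behind \eqref{Pa}. The normalized sum is, after smoothing, the restriction of $F_\star$ to a closed horocycle of length $X$. We thicken this horocycle by $1/T$ in the geodesic direction and by $1/T^2$ in the opposite horocyclic direction. Poisson summation in the lattice evaluates the thickened average with error about $T^2/X$. Because of the sharp cutoff, thickening changes $F_\star$ by about $T^{-1/2}$. However, the linear term in the Taylor expansion of $\phi$ only involves the Fourier coefficients of $\nabla\phi(F_\star)$ at frequencies $X(1+O(1/T))$. We show that their squares sum to about $1/T$. Thickening therefore costs only $1/T$, and we take $T=X^{1/3}$.

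Section \ref{s2} collects technical lemmas. Section \ref{s3} deduces the results above from Proposition \ref{prop}, which is proved in Section \ref{s4}.

Several ideas are borrowed. Marklof \cite{M} used closed horocycles, in the sense of Sarnak \cite{S}, to explain the limit law of Jurkat and van Horne for theta sums. Cellarosi and Marklof \cite{CM} treated the sharp cutoff for those sums by a dyadic decomposition. Our functions $F_W$ are vectors of the Kirillov model; compare \cite{V,FFT}. Thickening goes back to Margulis, and its classical counterpart is Jutila's circle method, which is used in \cite{P2}. Forni and Ulcigrai \cite{FU} bounded twisted horocycle integrals in mean square by means of the geodesic flow, and Lemma \ref{double} is in that spirit. Lemma \ref{L4} adapts the Fefferman--C\'ordoba $L^4$ argument.

\subsection{Notation and conventions}
Implied constants may depend on $f,s,\eps$. We write $A\la B$ if $A\ll X^\eps B$ for every $\eps>0$. A quantity is \emph{negligible} if it is $O_A(X^{-A})$ for all $A$. We usually drop $\star$, and we use $\lambda(n)\ll n^\eps$ freely. Gradients are complex numbers, and $z\cdot z'=\Re(z\bar z')$. With an integer argument, $\mu$ is the M\"obius function.

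Fix a smooth $\omega:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Fix a smooth even $\eta\ge0$, supported in $[-\frac1{10},\frac1{10}]$, with integral $1$.

\section{Technical lemmas}\label{s2}
Let
\[
\n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad
\ba(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad
\nb(v)=\begin{pmatrix}1&0\\v&1\end{pmatrix}.
\]
Let $E,H,L$ be the derivatives along right multiplication by $\n(u),\ba(e^t),\nb(v)$. For $w\in\R^2\setminus\{0\}$ choose $g_w$ with bottom row $w$. For $\Psi$ on $\mc M$ put
\[
m_\Psi(w)=\int_0^1\Psi(\n(x)g_w)\,dx,\qquad
\nu_Y(\Psi)=m_\Psi(0,\sqrt Y)=\int_0^1\Psi(\n(x)\ba(1/Y))\,dx .
\]
Siegel's unfolding formula reads
\begin{equation}\label{unfold}
\int_{\mc M}\Psi(g)\sum_{w\in\Z^2g\ \mathrm{primitive}}\psi(w)\,d\mu(g)=\frac1{\zeta(2)}\int_{\R^2}\psi(w)m_\Psi(w)\,dw .
\end{equation}
For $c>0$ we denote by $(x,c,u)$ the point $\n(x)\left(\begin{smallmatrix}0&-1/c\\c&0\end{smallmatrix}\right)\n(u)$. Its bottom row is $w=(c,cu)$, so $dw=c\,dc\,du$. In these coordinates
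\begin{equation}\label{fields}
E=\partial_u,\qquad H=\tfrac12c\partial_c-u\partial_u,\qquad L=uc\partial_c-u^2\partial_u-c^{-2}\partial_x .
\end{equation}
Let $\varkappa=(k-1)/2$ if $\star=f$, and $\varkappa=0$ if $\star=d$.

\begin{lemma}\label{FW}
For $W\in C_c^\infty(0,\infty)$ there is a unique smooth function $F_W$ on $\mc M$ with
\begin{equation}\label{four}
F_W(\n(x)\ba(y))=y^{1/2}\sum_{n\ge1}\lambda(n)W(ny)e(nx).
\end{equation}
We have $DF_W=F_{DW}$ for $D=E,H,L$, where
\[
EW=2\pi iyW,\qquad HW=(y\partial_y+\tfrac12)W,\qquad LW=\frac{(\varkappa^2-(y\partial_y)^2)W}{2\pi iy}.
\]
If $W$ is supported in $[X^{-O(1)},3]$, then $F_W(g)\ll X^{O(1)}\|g\|^2\|W\|_{C^4}$. If $\star=f$, then
\begin{equation}\label{sup}
\|F_W\|_\infty\ll\int y^{1/2}|W'(y)|\,dy .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Psi_0$ be the lift of $f$ to $\mc M$, or the completed Eisenstein series at the point $1/2$. Suitably normalized, its $n$th Fourier coefficient for $n\ge1$ is $y^{1/2}\lambda(n)W_0(ny)$, where $W_0(y)=y^\varkappa e^{-2\pi y}$ or $K_0(2\pi y)$. Also $\Psi_0(g)\ll\|g\|^2$. Choose a Schwartz function $h$ with $\int h(u)e(uy)du=W(y)/W_0(y)$ for $y>0$, and with this transform vanishing for $y\le0$. Then $F_W(g)=\int\Psi_0(g\n(u))h(u)du$ satisfies \eqref{four} and the crude bound.

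The points $\n(x)\ba(y)$ are dense in $\mc M$. This gives uniqueness and the formulas for $E$ and $H$. Together with Jutila's bound and partial summation, it also gives \eqref{sup}.

The Casimir operator $H^2-H+EL$ acts on every $F_W$ by the nonzero scalar $\varkappa^2-\frac14$. Hence $E(LF_W-F_{LW})=0$. By ergodicity of the horocycle flow, $LF_W-F_{LW}$ is constant. It is a Casimir eigenfunction with nonzero eigenvalue, so it vanishes.
\end{proof}

For $\star=f$ let $\mc J(z)=2\pi i^kJ_{k-1}(4\pi\sqrt z)1_{z>0}$. For $\star=d$ let $\mc J(z)=-2\pi Y_0(4\pi\sqrt z)$ if $z>0$, and $\mc J(z)=4K_0(4\pi\sqrt{|z|})$ if $z<0$. The Voronoi summation formula (see \cite[Chapter 4]{IK}) is the identity $F_W=F_W^0+F_W^1$, where
\begin{equation}\label{vor}
\begin{split}
F_W^0(c,u)&=\frac{1_{\star=d}}c\int W(y)e(uy)\Big(\log\frac y{c^2}+2\gamma\Big)dy,\\
F_W^1(x,c,u)&=\frac1c\sum_{m\ne0}\lambda(|m|)e(mx)\int W(y)e(uy)\mc J(my/c^2)\,dy,
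\end{split}
\end{equation}
at the points $(-\bar a/q,q/\sqrt Y,u)=\n(a/q+u/Y)\ba(1/Y)$ of $\mc M$, with $(a,q)=1$ and $Y>0$. By density it holds for all $(x,c,u)$. Since $F_W^0$ is the mean of $F_W$ over $x$, the splitting commutes with $E,H,L$.

Say that $W$ has \emph{size} $B$ if it is supported in $[X^{-O(1)},3]$ and satisfies $\|W\|_2\ll B$ and $\|W\|_{C^2}\ll X^{O(1)}B$. Let $\operatorname{sys}(g)$ be the length of a shortest nonzero vector of $\Z^2g$.

\begin{lemma}
Let $W$ have size $B$. For $c_0\ll1$ and every $u$,
\begin{equation}\label{L2}
\int_{c\asymp c_0}\int_0^1|F_W^1|^2dx\frac{dc}c\ll(X(1+|u|))^\eps B^2 .
\end{equation}
If $X^{-O(1)}\le c(1+|u|)\le X^{O(1)}$, then
\begin{equation}\label{const}
F_W^0(c,u)\la\frac{B+\|W'\|_1}{c(1+|u|)} .
\end{equation}
Finally,
\begin{equation}\label{L2mu}
\int_{\operatorname{sys}\ge X^{-10}}|F_W|^2d\mu\la B^2 .
\end{equation}
\end{lemma}
\begin{proof}
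Put $\mc K(z)=\int W(y)e(uy)\mc J(zy)dy$. By Parseval and the substitution $z=m/c^2$, the left side of \eqref{L2} is
\[
\ll\sum_{m\neq0}\frac{|\lambda(|m|)|^2}{|m|}\int_{z\asymp m/c_0^2}|\mc K(z)|^2dz\ll\int_\R(1+|z|)^\eps|\mc K(z)|^2dz .
\]
The transform with kernel $\mc J$ is bounded on $L^2$, since the Mellin transforms of $\mc J(\pm z)$ are bounded on the line with real part $\frac12$. Thus $\|\mc K\|_2\ll B$. Bessel's equation likewise gives $\|z\mc K\|_2\ll X^{O(1)}(1+|u|)^2B$. Now \eqref{L2} follows by H\"older's inequality.

Let $A$ be a large constant. For $c\ge X^{-A}$, \eqref{const} follows from at most one integration by parts. For $c<X^{-A}$ we have $|u|\ge c^{-1/2}$, and a second integration by parts absorbs the factor $\log c$.

By \eqref{unfold}, the left side of \eqref{L2mu} is $\ll\int_{X^{-10}\le|w|\le2}m_{|F_W|^2}\,dw$. The part of $F_W^1$ with $c\asymp c_0$ contributes $\ll c_0(X/c_0)^\eps B^2$ by \eqref{L2}. For $F_W^0$, use Plancherel in $u$ when $c\ge X^{-A}$, and two integrations by parts otherwise.
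\end{proof}

We smooth the sharp cutoff by
\[
W_T(y)=\omega(T^2y)\,\omega(T(1-y)),\qquad F^T=F_{W_T}=F^{T,0}+F^{T,1}.
\]
Then $W_T=0$ for $T\le1$, and $T\partial_TW_T=V_T^-+V_T^+$. Here $V_T^-$ and $V_T^+$ are bounded bump functions adapted to $[T^{-2},2T^{-2}]$ and $[1-2/T,1]$ respectively. For $1\le T\le X$ the following sizes are immediate:
\[
\begin{array}{c|c|c|c|c}
W_T,\ EW_T&HW_T&LW_T&H^iL^jV_T^+&H^iL^jV_T^-\\ \hline
1&T^{1/2}&T^{3/2}&T^{i+2j-1/2}&T^{2j-1}
\end{array}
\]
For $|t|\le1$, the function $F^T(\cdot\,\ba(e^t))-F^T$ equals $F_W$ with $W(y)=e^{t/2}W_T(e^ty)-W_T(y)$, which has size $|t|^{1/2}$. By \eqref{L2}, $F^T$ converges in measure as $T\to\infty$. The limit is the function $F=F_\star$ of the introduction. By \eqref{sup}, $F_f$ is bounded.

\begin{lemma}\label{double}
Let $\sigma$ be a measure on $\R$ of mass at most $B^2$. Suppose that $|\sigma(e^tI)^{1/2}-\sigma(I)^{1/2}|\le B|t|^{1/2}$ for all intervals $I$ and $|t|\le1$. Then
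\[
\sigma([1-\delta,1+\delta])\ll B^2\delta\log^2(2+1/\delta)\qquad(\delta>0).
\]
\end{lemma}
\begin{proof}
Let $I_\delta=[e^{-\delta},e^\delta)$ and $b(\delta)=\sigma(I_\delta)^{1/2}$. The interval $I_{2\delta}$ is the disjoint union of $e^{\delta}I_\delta$ and $e^{-\delta}I_\delta$. So $b(2\delta)\ge\sqrt2\,(b(\delta)-B\sqrt\delta)$ for $\delta\le1$, that is,
\[
b(\delta)/\sqrt\delta\le b(2\delta)/\sqrt{2\delta}+B.
\]
Iterate until $\delta\asymp1$.
\end{proof}

\begin{lemma}\label{slab}
Let $\phi$ be a test function, let $1\le T\le X$ and $U\ge1$. Let $\theta(c,u)$ be smooth and supported where $c\asymp c_0\ll1$ and $|u|\ll U$, with $\theta,H\theta\ll1$. Let $\hat v(x,c,y)$ be the Fourier transform in $u$ of $v=\theta\,\nabla\phi(F^{T,1})$. Then for $\delta\ge1/X$,
\[
\iint\!\!\int_{|y-1|\le\delta}|\hat v|^2dy\,dx\frac{dc}c\ll(XU)^\eps U\min(\delta,1).
\]
\end{lemma}
\begin{proof}
Let $\sigma(I)$ be the same integral taken over $y\in I$. Replacing $v$ by $v_t=e^{-t/2}v(x,ce^{t/2},ue^{-t})$ replaces $\sigma(I)$ by $\sigma(e^tI)$. Since $\nabla\phi$ is Lipschitz and $|\nabla\phi(z)|\ll1+|z|$, \eqref{L2} gives
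\[
\|v\|^2\ll(XU)^\eps U,\qquad \|v_t-v\|^2\ll(XU)^\eps U|t|
\]
in $L^2(dx\,du\,dc/c)$. Apply Lemma \ref{double}.
\end{proof}

\section{Proof of the main theorems}\label{s3}
In this section we assume Proposition \ref{prop}. Corollary \ref{law} is immediate from \eqref{Pa}. Let $R$ run over all powers of $2$, and put
\[
\phi_R(z)=|z|^s\big(\omega(|z|/R)-\omega(|z|/2R)\big),\qquad\mu_R=\mu(\phi_R(F)).
\]
Then $\sum_R\phi_R=|z|^s$, and a constant multiple of $R^{2-s}\phi_R$ is a test function of radius $4R$. Hence
\begin{equation}\label{DR}
\Delta_{\phi_R}(X)\ll\min(R^s,R^{s-2}X^{-1/3+\eps})\qquad(R\ll X^{1/6}).
\end{equation}

For $\star=f$, both $F$ and $X^{-1/2}S_f$ are bounded, so $X^{-s/2}\mc E_f=\sum_{R\ll1}\Delta_{\phi_R}$. By \eqref{DR} this is $\la X^{-\min(s,2)/6}$. By \eqref{Pc} its root mean square is
\[
\la\sum_{R\ll1}\min(R^s,R^{s-2}X^{-1/2})\la X^{-\min(s,2)/4}.
\]
This proves both theorems for $f$.

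Now let $\star=d$, with $0<s<10/3$ and $s\ne2$. Large values of $R$ are handled on the major arcs. Put
\[
K(c,u)=\frac1c\int_0^1\Big(\log\frac y{c^2}+2\gamma\Big)e(uy)\,dy,\qquad h_R(c)=\int_\R\phi_R(K(c,u))\,du .
\]
We have
\begin{equation}\label{Kb}
K,\ c\partial_cK\ll\frac{|\log c|+\log(2+|u|)}{c(1+|u|)} .
\end{equation}

\begin{lemma}\label{major}
For $X^{1/7}\le R\le X$,
\[
M_{\phi_R}(X)=\frac1X\sum_q\varphi(q)h_R\Big(\frac q{\sqrt X}\Big)+O\big(X^\eps(R^{s-4}+R^{s-3}X^{-1/6})\big).
\]
Both $M_{\phi_R}(X)$ and the sum over $q$ vanish if $R\ge X^{1/2+\eps}$ and $X$ is large.
\end{lemma}
\begin{proof}
By Dirichlet's theorem, every $\alpha$ has the form $a/q+\beta$ with $(a,q)=1$, $q\le2\sqrt X$ and $|\beta|\le1/(2q\sqrt X)$. For any such representation put $u=X\beta$. We claim that
\begin{equation}\label{pt}
r(a,q,u):=X^{-1/2}S_d(\alpha;X)-K(q/\sqrt X,u)\ll\log X .
\end{equation}
Indeed, $S_d=2\sum_{j\le\sqrt X}\sum_{j<l\le X/j}e(jl\alpha)+O(\sqrt X)$. If $q\nmid j$ then $\|j\alpha\|\ge\frac12\|ja/q\|$, and these $j$ contribute $O(\sqrt X\log X)$. If $q\mid j$, the inner sum is $j^{-1}\int_{j^2}^Xe(\beta y)dy+O(1)$. Finally,
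\[
2\sum_{q\mid j,\ j\le\sqrt y}\frac1j=\frac{\log(y/q^2)+2\gamma}q+O(y^{-1/2}).
\]
This proves \eqref{pt}.

Next, Ramanujan's sum is $c_q(n)=\sum_{j\mid(q,n)}j\mu(q/j)$, and we have $d(jn)=\sum_{l\mid(j,n)}\mu(l)d(j/l)d(n/l)$. Voronoi's exponent $1/3$ in the divisor problem therefore gives
\[
\sum_{n\le y}d(n)c_q(n)=y(A_q\log y+B_q)+O(q^{2/3}X^{1/3+\eps})\qquad(0<y\le X).
\]
Letting $X\to\infty$ in \eqref{pt} with $\beta=0$ identifies the main term as $q^{-1}\varphi(q)\int_0^y(\log(t/q^2)+2\gamma)dt$. Partial summation then yields
\begin{equation}\label{avg}
\sum_{\substack{a\bmod q\\(a,q)=1}}r(a,q,u)\la q^{2/3}X^{-1/6}(1+|u|).
\end{equation}

By \eqref{pt}, only the arcs on which $|K(q/\sqrt X,u)|\ge R/2$ contribute to $M_{\phi_R}$. On them $q(1+|u|)\la\sqrt X/R$, by \eqref{Kb}. So they are disjoint, \eqref{pt} applies on them, and their total measure is $\la R^{-2}$. They are empty if $R\ge X^{1/2+\eps}$.

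Expand $\phi_R$ around $K$. The constant term gives the stated main term. The quadratic remainder contributes $\la R^{s-2}R^{-2}$. By \eqref{avg}, the linear term contributes
\[
\la\frac{R^{s-1}}X\sum_qq^{2/3}X^{-1/6}\frac X{q^2R^2}\ll R^{s-3}X^{-1/6}.\qedhere
\]
\end{proof}

Let $\mc T(t)=\sum_{q\le t}\varphi(q)/q-6t/\pi^2$, so that $\mc T(t)\ll\log(1+t)$ for $t>0$. By partial summation the main term in Lemma \ref{major} equals $\kappa_R+D_R$, where
\[
\kappa_R=\frac6{\pi^2}\int_0^\infty h_R(c)\,c\,dc,\qquad
D_R=-X^{-1/2}\int_0^\infty\mc T(c\sqrt X)\,(ch_R(c))'\,dc .
\]
By \eqref{Kb}, $h_R(c)$ vanishes unless $c\ll R^{-1}\log(2+R+1/R)$, and
\[
h_R(c),\ ch_R'(c)\ll R^{s-1}c^{-1}\log^2(2+c+1/c+1/R).
\]
Hence, for every $R>0$,
\begin{equation}\label{kD}
\kappa_R\ll R^{s-2}\log^3(2+R+1/R),\qquad D_R\ll X^{-1/2}R^{s-1}\log^4(X+R+1/R).
\end{equation}
Applying \eqref{DR}, Lemma \ref{major} and \eqref{kD} with $X=R^6$ gives
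\begin{equation}\label{mk}
\mu_R-\kappa_R\ll R^{s-4+\eps}\qquad(R\ge1).
\end{equation}
We may therefore put $C_s^d=\sum_R\mu_R=\int|F|^sd\mu$ for $s<2$, and $C_s^d=\sum_R(\mu_R-\kappa_R)$ for $s>2$.

For $s>1$ we have $\sum_Rh_R(c)=c^{-s}\Lambda_s(-2\log c)$. By \eqref{Kb}, we also have $\sum_R|(ch_R)'|\ll c^{-s}(1+|\log c|)^s$. For $s>2$ it follows that $\sum_R(\kappa_R+D_R)=X^{s/2-1}P_s(X)$. For $1<s<2$ it follows that $\sum_RD_R=X^{s/2-1}P_s(X)$, since partial summation gives
\begin{equation}\label{Ps}
P_s(X)=-\int_0^\infty\mc T(t)\frac d{dt}\Big(t^{1-s}\Lambda_s\big(\log(X/t^2)\big)\Big)dt .
\end{equation}

Take $R_0\asymp X^{1/6}$. By Lemma \ref{major},
\[
X^{-s/2}I_d=\sum_{R<R_0}(\mu_R+\Delta_{\phi_R})+\sum_{R\ge R_0}(\kappa_R+D_R)+O\big(X^{(s-4)/6+\eps}+X^{s/2-5/3+\eps}\big).
\]
Each of the following sums is $\la X^{(s-4)/6}$:
\begin{itemize}
\item $\sum_{R\ge R_0}(\mu_R-\kappa_R)$, by \eqref{mk};
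\item $\sum_{R<R_0}D_R$ if $s>1$, by \eqref{kD};
\item $\sum_{R\ge R_0}D_R$ if $s\le1$, by \eqref{kD} and the fact that $D_R=-\kappa_R$ for $R>X$.
\end{itemize}
In all cases we obtain
\[
X^{-s/2}\mc E_d(s;X)=\sum_{R<R_0}\Delta_{\phi_R}(X)+O\big(X^{(s-4)/6+\eps}+X^{s/2-5/3+\eps}\big).
\]
By \eqref{DR}, the sum is $\la X^{-s/6}$ for $s<2$ and $\la X^{(s-4)/6}$ for $s>2$. This proves Theorem \ref{main}.

For Theorem \ref{ms}, use the same $R_0$ throughout $[X,2X]$. For $R\le X^{-1/4}$ use the bound $R^s$. For $X^{-1/4}<R\le\frac14$, \eqref{Pb} gives $\|\Delta_{\phi_R}\|_X\la R^{s-4/3}X^{-1/3}$. For larger $R$ use \eqref{DR}. The total is $\la X^{-s/4}+X^{-1/3}$, as required.

Finally, let $1<s<2$ and $A_s=\int_\R|\sin(\pi u)/\pi u|^sdu$. We have $\Lambda_s(\ell)\sim A_s\ell^s$ as $\ell\to\infty$. Also $\Lambda_s(\ell)\ll(1+|\ell|)^s$ and $\Lambda_s'(\ell)\ll(1+|\ell|)^{s-1}$. Dominated convergence in \eqref{Ps} gives
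\[
\frac{P_s(X)}{(\log X)^s}\to A_s(s-1)\int_0^\infty\mc T(t)t^{-s}dt=A_s\frac{\zeta(s-1)}{\zeta(s)} .
\]
Corollary \ref{sharp} follows, because $s/3<s-1$ for $s>3/2$ and $s/2-1/3<s-1$ for $s>4/3$.

\section{Proof of Proposition \ref{prop}}\label{s4}
Put $G^T=\nabla\phi(F^T)$, and recall that $|\nabla\phi(z)|\ll\min(R,1+|z|)$. Let $\hat G^T(n;Y)$ be the $n$th Fourier coefficient of $x\mapsto G^T(\n(x)\ba(1/Y))$. Put
\[
N(Y,T)=\sum_{|n/Y-1|\le2/T}|\hat G^T(n;Y)|^2,\qquad
\mc B_T(\delta)=\Big\{\ba(e^t)\nb(v):|t|\le\frac\delta T,\ |v|\le\frac\delta{T^2}\Big\}.
\]
Call a function $W$ supported in $(0,1]$ \emph{$T$-close} if
\[
|W(y)-1|\ll1_{[1-2/T,1]}(y)+1/T+\min(1,1/(T^2y))\qquad(0<y\le1).
\]
For such $W$, define $F_W$ on closed horocycles by \eqref{four}. Both $W_T$ and $1_{(0,1]}$ are $T$-close. A $T$-close function is $T'$-close for $1\le T'\le T$.

\begin{lemma}\label{close}
Let $1\le T\le X$ and $X^{-5}\le Y\le2X$.

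\textup{(i)} If $b\in\mc B_T(2X^{-\eps})$, there is a $T$-close $W$ such that $F^T(gb)-F_W(g)$ is negligible for $g=\n(x)\ba(1/Y)$.

\textup{(ii)} If $T\le\sqrt Y$ and $W$ is $T$-close, then $\nu_Y(|F_W-F^T|^2)\la1/T$ and
\[
\nu_Y(\phi(F_W))-\nu_Y(\phi(F^T))\la T^{-1}+T^{-1/2}N(Y,T)^{1/2}.
\]
\end{lemma}
\begin{proof}
(i) Expand $F^T(g\ba(e^t)\nb(v))$ in a Taylor series, first in $v$ and then in $t$. By the crude bound in Lemma \ref{FW}, the remainder of order $A$ is $O(X^{O(1)-\eps A})$. The terms have weights $t^iv^jH^iL^jW_T/(i!\,j!)$. The sum of these weights is $T$-close, because for $i+j\ge1$
\[
H^iL^jW_T\ll T^{i+2j}1_{[1-2/T,1]}+y^{-j}1_{[T^{-2},1]}.
\]

(ii) Write $W-W_T=W^++W^-$, where $W^+\ll1_{[1-2/T,1]}$ and $W^-\ll1/T+\min(1,1/(T^2y))$. By Parseval,
\[
\nu_Y(|F_{W^+}|^2)\la T^{-1},\qquad\nu_Y(|F_{W^-}|^2)\la T^{-2},\qquad\nu_Y(|G^T|^2)\la1 .
\]
Now use $\phi(F_W)=\phi(F^T)+G^T\cdot(F_{W^+}+F_{W^-})+O(|F_W-F^T|^2)$. Only the coefficients counted by $N(Y,T)$ pair with $F_{W^+}$.
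\end{proof}

\subsection{Proof of \eqref{Pa}}
The first step is the bound for $N(Y,T)$ announced in the introduction.

\begin{lemma}\label{key}
If $1\le T\le Y^{1/3}$ and $Y\le X$, then $N(Y,T)\la1/T$.
\end{lemma}
\begin{proof}
Write $G=G^T$, and let $\mc PG(g)$ be the mean of $G(g\n(u))e(-u)$ over $0\le u\le T/100$. For such $u$ and $b=\ba(e^t)\nb(v)\in\mc B_T(X^{-\eps})$, we have $b\,\n(u)=\n(u')b'$ with
\[
u'=\frac{e^tu}{1+uv},\qquad b'=\ba\Big(\frac{e^t}{(1+uv)^2}\Big)\nb\Big(\frac v{1+uv}\Big)\in\mc B_T(2X^{-\eps}).
\]
By Lemma \ref{close}, deleting $b'$ changes $\mc PG(\cdot\,b)$ by $\la T^{-1/2}$ in $L^2(\nu_Y)$. After this deletion, the $n$th Fourier coefficient is $\hat G(n;Y)$ times the mean of $e(u'n/Y-u)$. If $|n/Y-1|\le2/T$, then $|u'n/Y-u|\le\frac18$, so that mean has real part at least $\frac12$. Therefore
\begin{equation}\label{NA}
N(Y,T)\la T^{-1}+\mc A(|\mc PG|^2),
\end{equation}
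where $\mc A$ is the mean over the points $\n(x)\ba(1/Y)b$ with $x\in[0,1]$ and $b\in\mc B_T(X^{-\eps})$.

Let $\ell(g)\le1$ be the least sup norm of a nonzero vector of $\Z^2g\,\ba(T)$. We need two facts about it.

First, for the points $g$ just described, $g\,\ba(T)$ differs from $\n(x)\ba(T/Y)$ by a bounded right factor. The lattice of the latter consists of the vectors $(q\sqrt{T/Y},(qx-a)\sqrt{Y/T})$. So $\ell\gg Y^{-1/2}$, and $\ell\le\delta$ holds for a set of $x$ of measure $O(\delta^2)$. Thus $\mc A(\ell^{-2})\la1$.

Second, the bottom rows $\sqrt Ye^{-t/2}(v,1)$ of these points fill a region of area $\asymp X^{-2\eps}Y/T^3$. Its image under $\ba(T)$ lies in a square of area $\asymp Y/T^3\ge1$. So the region contains $O(YT^{-3}/\ell(g))$ points of any lattice $\Z^2g$. By \eqref{unfold},
\begin{equation}\label{mult}
\mc A(\Psi)\la\int_{\mc M}\Psi\,\ell^{-1}d\mu\qquad(\Psi\ge0).
\end{equation}

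Represent $g\in\mc M$ by coordinates $(x,c,u)$ in which $(c,cu)\ba(T)$ attains $\ell(g)$. This is possible almost everywhere, and it gives $c(T+|u|)\asymp T^{1/2}\ell(g)$. Put $G^1=\nabla\phi(F^{T,1})$. Then $G-G^1\ll|F^{T,0}|$. Averaging \eqref{const} over a $u$-interval of length $T/100$ gives, for $\ell\gg Y^{-1/2}$,
\[
|\mc PG(g)|\la|\mc PG^1(x,c,u)|+T^{-1/2}\ell(g)^{-1}.
\]
By the first fact, the last term contributes $\la1/T$ to \eqref{NA}.

On the Fourier side, $\mc P$ is a multiplier of size $O((1+T|y-1|)^{-1})$. Decompose $|y-1|$ dyadically and apply Lemma \ref{slab}. This gives, for $U\ge T$,
\[
\int_{c\asymp c_0}\int_{|u|\le U}\int_0^1|\mc PG^1|^2dx\,du\frac{dc}c\ll(XU)^\eps\frac UT .
\]
Multiply by $c_0^2$, take $U=\delta T^{1/2}/c_0$, and sum over dyadic $c_0\le\delta T^{-1/2}$. It follows that $\int_{\ell\le\delta}|\mc PG^1|^2d\mu\la\delta^2/T$. By \eqref{mult}, each dyadic range $\ell\asymp\delta$ therefore contributes $\la\delta/T$ to \eqref{NA}. The lemma follows.
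\end{proof}

For the rest of this subsection let $1\le R\le\sqrt X$ and $1\le T\le X^{1/3}$. Put $Z=TX^\eps$ and $m=m_{\phi(F^T)}$. Thus $m\ll R^2$. The next lemma bounds the terms that Poisson summation will produce. Define
\[
J(\rho)=\int_{\R^2}e(\rho w_1)\,\hat\eta(\rho w_1/Z)\,\hat\eta(\rho w_2/Z^2)\,m(w)\,dw .
\]

\begin{lemma}\label{dual}
For $\sqrt X\le\rho\le X^{10}$ we have $J(\rho)\la T^2/\rho^2+(R+T^{1/2})/\rho$.
\end{lemma}
\begin{proof}
Constants contribute nothing to $J$, because $\eta(Z)=0$. So we may replace $\phi(F^T)$ by
\begin{equation}\label{ftc}
\phi(F^T)-\phi(0)=\int_1^TG^\tau\cdot F_{V_\tau}\frac{d\tau}\tau,\qquad V_\tau=V_\tau^-+V_\tau^+ .
\end{equation}
Before doing so, we make some reductions. By symmetry we may take $c=w_1>0$. The range $c\le X^{-20}$ contributes $O(1/\rho)$. The ranges $\rho c>X^\eps Z$ and $\rho|w_2|>X^\eps Z^2$ are negligible. Split what remains smoothly into pieces $c\asymp c_0$, and put
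\[
S=\rho c_0,\qquad U=X^\eps Z^2/S\gg T .
\]
It suffices to prove, for $1\le\tau\le T$, that
\begin{equation}\label{goal}
\iiint e(\rho c)\,\theta(c,u)\,G^\tau\cdot F_{V_\tau}\,dx\,du\frac{dc}c\la\frac1S\Big(U+\frac{R+\tau^{1/2}}{c_0}\Big),
\end{equation}
since $c_0^2$ times the right side is acceptable. Here $\theta$ is real and supported where $c\asymp c_0$ and $|u|\ll U$. It has bounded derivatives with respect to $c\partial_c$ and $u\partial_u$. Write $G=G^\tau$ and $\xi^j=F_{V_\tau}^j$ for $j=0,1$.

\emph{The contribution of $\xi^0$.} This function does not depend on $x$. Integration by parts in $y$ gives
\begin{equation}\label{xi0}
\xi^0,\ c\partial_c\xi^0\la c_0^{-1}\big(\tau^{-1}(1+|u|/\tau)^{-2}+\tau^{-2}(1+|u|/\tau^2)^{-2}\big).
\end{equation}
Fix $u$. We claim that the total variation of $m_G(c,cu)$ over $c\asymp c_0$ is
\begin{equation}\label{var}
\la R+\tau^{1/2}+\tau^{3/2}/(1+|u|).
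\end{equation}
Put $r=1/u$ if $|u|\ge1$, and $r=0$ otherwise. Then $m_G$ is the mean over $x$ of $G$ along the curves $c\mapsto(x+r/c^2,c,u)$. By \eqref{fields}, the derivative $c\,d/dc$ along these curves is $2(L/u-H)$ in the first case and $2(H+uE)$ in the second. So by \eqref{L2}, the variation of $F^{\tau,1}$ along them has mean $\la\tau^{1/2}+\tau^{3/2}/(1+|u|)$.

Let $z=z^0+z^1$ be the real or the imaginary part of $F^{\tau,0}+F^{\tau,1}$ along one curve. The variation of $G$ is bounded, up to a constant, by the sum of the two integrals $\int|z'|1_{|z|\le R}\,dc$. The function $z^0$ has the form $(A+B\log c)/c$, so its range of definition splits into at most two intervals of monotonicity. On each of them $|z'|\le\pm z'+2|(z^1)'|$ with a fixed sign. Moreover $|\int z'1_{|z|\le R}\,dc|\le2R$. This proves \eqref{var}.

Now integrate by parts once in $c$, which gains a factor $1/S$. Using $m_G\ll R$, \eqref{xi0} and \eqref{var}, and then integrating over $u$, we obtain the bound $\la(R+\tau^{1/2})/(Sc_0)$.

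\emph{The contribution of $\xi^1$.} We have $He(\rho c)=\pi i\rho c\,e(\rho c)$, so integration by parts along $H$ gains a factor $1/S$. It remains to bound by $U+\tau^{1/2}/c_0$ the three integrals in which $G\cdot\xi^1$ is replaced by
\[
G\cdot\xi^1,\qquad HG\cdot\xi^1,\qquad G\cdot H\xi^1,
\]
with weights $\theta$ of the same kind.

For fixed $u$, take norms in $L^2(dx\,dc/c)$ over $c\asymp c_0$. By \eqref{L2}, the norms of $\xi^1$, $F^{\tau,1}$, $HF^{\tau,1}$ and $H\xi^1$ are $\la\tau^{-1/2}$, $1$, $\tau^{1/2}$ and $\tau^{1/2}$. By \eqref{const},
\[
\int_{|u|\ll U}\sup_c|F^{\tau,0}|\,du\la\frac1{c_0},\qquad\int_{|u|\ll U}\sup_c|HF^{\tau,0}|\,du\la\frac\tau{c_0}.
\]
Since $G\ll1+|F^\tau|$ and $HG\ll|HF^\tau|$, Cauchy--Schwarz settles the first two integrals. It also lets us replace $G$ by $G^1=\nabla\phi(F^{\tau,1})$ in the third, at a cost $\la\tau^{1/2}/c_0$. The part of that integral coming from $V_\tau^-$ is $\la U$.

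For the part coming from $V_\tau^+$, choose $U'\asymp U$ with $U'\ge T$ and with $|u|\le U'$ on the support of $\theta$. Note that $\hat\eta\ge\frac12$ on $[-1,1]$. For fixed $x$ and $c$, write the $u$-integral as the pairing of
\[
\theta G^1/\hat\eta(u/U')\qquad\text{and}\qquad\hat\eta(u/U')F^1_{HV_\tau^+}.
\]
By \eqref{vor}, the second function has Fourier transform supported in $|y-1|\le3/\tau$. Its squared norm in $L^2(dx\,du\,dc/c)$ is $\la U\tau$. By Lemma \ref{slab}, the projection of the first function to those frequencies has squared norm $\la U/\tau$. So this part is $\la U$, and \eqref{goal} follows.
\end{proof}

We can now finish the proof of \eqref{Pa}. Let $\rho=\sqrt X$ and
\[
\psi(w)=\frac{Z^3}X\,\eta\Big(\frac{Z^2w_1}\rho\Big)\eta\Big(\frac{Z(w_2-\rho)}\rho\Big).
\]
Then $\int\psi=1$ and $\psi(0)=0$. A unimodular lattice is self-dual for the symplectic form on $\R^2$. Apply Poisson summation, with respect to this form, to $\psi$ on the lattice $\Z^2g$. Then integrate against $\phi(F^T(g))\,d\mu(g)$ and use \eqref{unfold} on both sides. We get
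\begin{equation}\label{pois}
\sum_{j\ge1}j^{-2}\int\psi(w)m(w/j)\,dw=\zeta(2)\mu(\phi(F^T))+\sum_{l\ge1}J(l\rho).
\end{equation}
Use Lemma \ref{dual} for $l\rho\le X^{10}$, and the trivial bound $J(l\rho)\ll R^2Z^3/(l\rho)^2$ otherwise. Since $T\le X^{1/3}$, the sum over $l$ is $\la1/T+R/\sqrt X$.

For $w$ in the support of $\psi$, the vector $w/j$ is the bottom row of $\ba(1/Y)b$, where $Y=X/j^2$ and $b\in\mc B_T(X^{-\eps})$. There are three cases.
\begin{itemize}
\item If $j\le\rho$, put $T'=\min(T,Y^{1/3})$. Lemma \ref{close}(i), followed by Lemmas \ref{close}(ii) and \ref{key} at $T'$, shows that $m(w/j)$ and $M_\phi(Y)$ both differ from $\nu_Y(\phi(F^{T'}))$ by $\la1/T+Y^{-1/3}$.
\item If $\rho<j\le X^3$, then $M_\phi(Y)=\phi(0)$. By Lemma \ref{close}(i), $m(w/j)-\phi(0)$ is negligible.
\item The terms with $j>X^3$ contribute $O(R^2X^{-3})$.
\end{itemize}
The series $\sum j^{-2}j^{2/3}$ converges, so \eqref{pois} gives
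\begin{equation}\label{Mt}
\widetilde M(X):=\sum_{j\ge1}j^{-2}M_\phi(X/j^2)=\zeta(2)\mu(\phi(F^T))+O\big(X^\eps(T^{-1}+RX^{-1/2})\big).
\end{equation}
For any $T\ge1$, compare the instances $T$ and $2T$ of \eqref{Mt} at $X=(2TR)^3$. Summing dyadically gives
\begin{equation}\label{lim}
\mu(\phi(F^T))-\mu(\phi(F))\ll(TR)^\eps/T .
\end{equation}
Taking $T=X^{1/3}$ in \eqref{Mt}, we obtain
\[
\widetilde M(X)-\zeta(2)\mu(\phi(F))\la X^{-1/3}+RX^{-1/2}.
\]
By Parseval, $\widetilde M(Y)\la1$ for $Y\le X$, and hence also $\mu(\phi(F))\la1$. Finally, $M_\phi(X)=\sum_j\mu(j)j^{-2}\widetilde M(X/j^2)$. Use the asymptotic formula for $j\le\sqrt X/(2R)$, and the trivial bounds for larger $j$. This proves \eqref{Pa}.\qed

\subsection{Proof of \eqref{Pb}}
Both mean square estimates rest on the following lemma. Norms on $\mc M$ are taken with respect to $\mu$.

\begin{lemma}\label{trace}
If $\Psi$ is smooth on $\mc M$, and $\Psi$ and $L\Psi$ are bounded, then
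\[
\int_0^\infty|\nu_Y(\Psi)-\mu(\Psi)|^2dY\ll\|\Psi\|_2\|L\Psi\|_2 .
\]
\end{lemma}
\begin{proof}
Let $\psi$ be even, bounded and compactly supported. By \cite[Theorem 1]{KY} with $n=1$, the sum of $\psi$ over the primitive vectors of $\Z^2g$ has variance at most $4\|\psi\|_2^2/\zeta(2)$. By \eqref{unfold} and duality,
\[
\|m_\Psi-\mu(\Psi)\|_{L^2(\R^2)}\ll\|\Psi\|_2 .
\]
The same applies to $L\Psi$, which has mean zero. Write $w=\sqrt Y(v,1)$, so that $dw=\frac12dY\,dv$ and $\partial_vm_\Psi=m_{L\Psi}$. Apply the inequality $|h(0)|^2\le\int_\R|hh'|\,dv$ to $h=m_\Psi-\mu(\Psi)$, and then use Cauchy--Schwarz.
\end{proof}

Let $X^{-1/4}\le R\le1$ and $T=(X/R^2)^{1/3}\le\sqrt X$. The function $\chi=\omega(X^{10}\operatorname{sys})$ is smooth and satisfies $L\chi\ll1$. It equals $1$ on the horocycles with $Y\asymp X$, and $\mu(1-\chi)\ll X^{-20}$. For $\tau=T,T/2,\dots$, with $\tau\ge1$, put
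\[
\Psi=\chi\,\big(\phi(F^\tau)-\phi(F^{\tau/2})\big).
\]
Since $\nabla\phi\ll R$, \eqref{L2mu} gives $\|\Psi\|_2\la R\tau^{-1/2}$ and $\|L\Psi\|_2\la R\tau^{3/2}$. Applying Lemma \ref{trace} and summing over $\tau$, we find
\[
\big\|\nu_Y(\phi(F^T))-\mu(\phi(F^T))\big\|_X\la RT^{1/2}X^{-1/2}=1/T .
\]

By \eqref{lim} and Lemma \ref{close}(ii), it remains to show that $N(Y,T)\la1/T$ on average over $[X,2X]$. Take $\theta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$, and put
\[
v(x,Y)=\theta(Y/X)\,G^T(\n(x)\ba(1/Y)),\qquad
\sigma(I)=\int\sum_{n/Y\in I}|\hat v(n,Y)|^2\frac{dY}Y ,
\]
where $\hat v(n,Y)$ is the $n$th Fourier coefficient in $x$. Replacing $v$ by $v_t=v(x,e^{-t}Y)$ replaces $\sigma(I)$ by $\sigma(e^tI)$. By Parseval, $\int_{Y\asymp X}\nu_Y(|F_W|^2)\,dY/Y\la B^2$ whenever $W$ has size $B$. Hence $\|v\|^2\la1$ and $\|v_t-v\|^2\la|t|$ in $L^2(dx\,dY/Y)$. Lemma \ref{double} gives $\sigma([1-2/T,1+2/T])\la1/T$, which is the required bound.\qed

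\subsection{Proof of \eqref{Pc}}
Now $\star=f$, so every $F_W$ is bounded together with its derivatives. We denote by $\mc Q$, $\mc Q'$, $\mc Q''$ operators of the form
\[
\mc Q\Psi(g)=\frac1T\int_\R\Psi(g\n(u))\,h(u/T)\,e(-u)\,du ,
\]
with $h$ in a fixed bounded subset of the Schwartz space. We shall use the identities
\begin{equation}\label{comm}
\begin{split}
H[\Psi(\cdot\,\n(u))]&=(H\Psi+uE\Psi)(\cdot\,\n(u)),\\
L[\Psi(\cdot\,\n(u))]&=(L\Psi-2uH\Psi-u^2E\Psi)(\cdot\,\n(u)).
\end{split}
\end{equation}

\begin{lemma}\label{L4}
Let $1\le S\le T$, and let $\Psi$ be smooth and bounded with bounded derivatives. Suppose that $\|H^iL^j\Psi\|_4\le BS^{i+2j}$ for $0\le i+j\le4$. Then
\[
\|\mc Q\Psi\|_4\ll B(S/T)^{1/2}\log 2T .
\]
\end{lemma}
\begin{proof}
For $\mathbf u\in\R^4$ put $p_r=u_1^r+u_2^r-u_3^r-u_4^r$. Let
\[
C(\mathbf u)=\int_{\mc M}\Psi_1(g\n(u_1))\Psi_2(g\n(u_2))\overline{\Psi_3(g\n(u_3))\Psi_4(g\n(u_4))}\,d\mu(g),
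\]
where each $\Psi_\nu$ is one of the functions $S^{-i-2j}H^iL^j\Psi$ with $i+j\le4$. Then $|C|\le B^4$. An \emph{amplitude} is a finite sum of terms $A(\mathbf u/T)C(\mathbf u)$ with $A$ Schwartz. Expanding the fourth power writes $\|\mc Q\Psi\|_4^4$ as $T^{-4}$ times the integral of an amplitude against $e(-p_1)$.

Consider the vector fields
\[
D_1=\frac1S\sum_\nu u_\nu\partial_\nu,\qquad D_2=\frac1{ST}\sum_\nu u_\nu^2\partial_\nu .
\]
The $H$- and $L$-derivatives of the integrand of $C$ have mean zero. So by \eqref{comm}, $D_1$ and $D_2$ take amplitudes to amplitudes, with bounded coefficients and one more derivative of $\Psi$. Their divergences are polynomials in $\mathbf u/T$ with bounded coefficients.

Put $\sigma_1=D_1p_1=p_1/S$ and $\sigma_2=D_2p_1=p_2/(ST)$. The polynomial $p_3$ lies in the ideal generated by $p_1$ and $p_2$. So each $D_i\sigma_j$ is a linear combination of $\sigma_1$ and $\sigma_2$ whose coefficients are again such polynomials. The operator
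\[
(1+\sigma_1^2+\sigma_2^2)^{-1}\Big(1-\frac{\sigma_1D_1+\sigma_2D_2}{2\pi i}\Big)
\]
fixes $e(-p_1)$, and each application of its transpose gains a factor $(1+|\sigma_1|+|\sigma_2|)^{-1}$. Integrate by parts four times and rescale $\mathbf u$ by $T$. This gives
\[
\|\mc Q\Psi\|_4^4\ll B^4\int_{\R^4}\Big(1+\frac TS(|p_1|+|p_2|)\Big)^{-4}(1+|\mathbf u|)^{-20}d\mathbf u .
\]
We have $p_2=-2(u_1-u_3)(u_2-u_3)+O(|p_1||\mathbf u|)$. Using $p_1$, $u_1-u_3$, $u_2-u_3$ and $u_3$ as variables, we see that the integral is $\ll(S/T)^2\log2T$.
\end{proof}

Let $1\le T\le X$, and fix $W_*\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac1{16},1]$. Each function $T^{-i-2j}H^iL^jF_{V_T^+}$ has the form $\mc QF_{W_*}$. Lemma \ref{L4} with $S=1$, and \eqref{sup}, give
\begin{equation}\label{V4}
\|H^iL^jF_{V_T^+}\|_4\la T^{i+2j-1/2},\qquad\|H^iL^jF_{V_T^-}\|_\infty\ll T^{2j-1}.
\end{equation}
Integrating over the scale, we get for $1\le S\le T$
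\[
\|HF^S\|_4\la S^{1/2},\qquad\|LF^S\|_4\la S^{3/2},\qquad\|F^T-F^S\|_4\la S^{-1/2}.
\]
So $G=G^T$ satisfies $\|G(\cdot\,b)-G\|_4\la S^{-1/2}$ for $b\in\mc B_S(1)$. Put
\[
G_S(g)=S^3\iint G(g\,\ba(e^t)\nb(v))\,\eta(St)\,\eta(S^2v)\,dt\,dv .
\]
Then $\|G_S-G\|_4\la S^{-1/2}$. For $i+j\ge1$, the function $H^iL^jG_S$ is an average of $G$ against a kernel with the same support, with mean zero, and with $L^1$ norm $O(S^{i+2j})$. Hence $\|H^iL^jG_S\|_4\la S^{i+2j-1/2}$.

Decompose $G$ as $G_1+\sum_S(G_{2S}-G_S)+(G-G_{S_0})$, where $S$ runs over the powers of $2$ with $1\le S<S_0$, and $T/2<S_0\le T$. Apply Lemma \ref{L4} to every term but the last, and estimate the last trivially. We obtain
\begin{equation}\label{QG}
\|\mc QG\|_4\la T^{-1/2}.
\end{equation}
By \eqref{comm} and integration by parts, $L\mc QG=\mc QLG+T\mc Q'HG+T^2\mc Q''G$. Therefore $\|L\mc QG\|_4\la T^{3/2}$.

Choose $h$ with $\int h(u)e(uy)du=1$ for $|y|\le2$. Then the adjoint of $\mc Q$ fixes $F_{V_T^+}$. Put
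\[
\Psi_T=\mc QG^T\cdot F_{V_T^+}+G^T\cdot F_{V_T^-}.
\]
The measures $\nu_Y$ and $\mu$ are invariant under $\n(u)$, so $\Psi_T$ has the same integrals against them as $G^T\cdot F_{V_T}$. By \eqref{V4}, \eqref{QG} and H\"older's inequality, $\|\Psi_T\|_2\la1/T$ and $\|L\Psi_T\|_2\la T$. Lemma \ref{trace} now gives
\[
\|\nu_Y(\Psi_T)-\mu(\Psi_T)\|_X\la X^{-1/2}.
\]
Integrating this against $dT/T$ over $[1,X]$, as in \eqref{ftc}, yields
\[
\|\nu_Y(\phi(F^X))-\mu(\phi(F^X))\|_X\la X^{-1/2}.
\]
For $X\le Y\le2X$, the weights $W_X(n/Y)$ and $1_{n\le Y}$ differ for only $O(1)$ integers $n\ge1$. So $M_\phi(Y)-\nu_Y(\phi(F^X))\la X^{-1/2}$. Together with \eqref{lim}, this proves \eqref{Pc}.\qed

\end{document}
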